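\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newcommand{\iR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{center}
{\bf\Large Global strong solutions of a quasilinear subdiffusion problem\\[0.2em]
without the De Giorgi--Nash theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}
\begin{abstract}
We give a short proof of Zacher's theorem on the global strong solvability
of a quasilinear diffusion problem with a time derivative of order less than
one, under the original hypotheses. The known proof rests on a De
Giorgi--Nash theorem for time fractional equations with measurable
coefficients. We replace that theorem by one comparison with a solution of a
constant coefficient equation. The comparison takes place only where the
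solution is close to its local supremum, and there the diffusion matrix is
almost constant. It covers interior and boundary points at the same time.
\end{abstract}

\section{Introduction and main result}
Fix $\alpha\in(0,1)$, $T>0$ and a bounded domain $\Omega\subset\iR^N$,
$N\ge2$, with boundary $\Gamma$. This paper is concerned with large
solutions of the problem
\begin{align}
\partial_t^\alpha(u-u_0)-\dv\big(A(u)Du\big)&=f,\quad t\in(0,T),\ x\in\Omega,\nonumber\\
u&=g,\quad t\in(0,T),\ x\in\Gamma,\label{P}\\
u|_{t=0}&=u_0,\quad x\in\Omega.\nonumber
\end{align}
We write $D$ for the spatial gradient and $\ast$ for convolution in time on
the positive half-line. The Riemann--Liouville derivative is
\[
\partial_t^\alpha v=\partial_t(g_{1-\alpha}\ast v),\qquad\mbox{where}\quad
g_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\quad t,\beta>0 .
\]
Equations of this kind describe anomalously slow diffusion \cite{Metz} and
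flow in porous media with memory \cite{Capu}.

Let $p>N+\frac2\alpha$. With $H^s_p$ and $B^s_{pp}$ denoting Bessel
potential and Sobolev--Slobodeckij spaces, the hypotheses are the following.
\begin{itemize}
\item[{\bf(Q1)}] $f\in L_p([0,T];L_p(\Omega))$,
$u_0\in Y_0:=B_{pp}^{2-\frac{2}{p\alpha}}(\Omega)$,
\[
g\in Y_D:=B_{pp}^{\alpha(1-\frac1{2p})}([0,T];L_p(\Gamma))\cap
L_p([0,T];B_{pp}^{2-\frac1p}(\Gamma)),
\]
and $g|_{t=0}=u_0$ on $\Gamma$.
\item[{\bf(Q2)}] $A=(a_{ij})$ is a $C^1$ map from $\iR$ into the real
symmetric $N\times N$ matrices, and $A(y)\xi\cdot\xi\ge\nu|\xi|^2$ for some
$\nu>0$ and all $y\in\iR$, $\xi\in\iR^N$.
\end{itemize}

\begin{satz}[Zacher {\cite[Theorem 1.1]{ZG}}]\label{main}
Let $\Gamma$ be of class $C^2$, let $p>N+\frac2\alpha$, and assume (Q1) and
(Q2). Then (\ref{P}) has exactly one solution in
\[
Z:=H^\alpha_p([0,T];L_p(\Omega))\cap L_p([0,T];H^2_p(\Omega)).
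\]
\end{satz}

For short times, problems of this type are solved by linear maximal
regularity \cite{CLS,ZQ}. To reach an arbitrary $T$ one needs an a priori
modulus of continuity for $u$. In \cite{ZG} it is obtained by treating
$A(u)$ as a bounded measurable coefficient. The argument combines the
boundedness theorem of \cite{ZB}, the interior De Giorgi--Nash theorem that
is the subject of the long paper \cite{ZH}, and two extension procedures for
the initial time and the lateral boundary; see also the survey \cite{ZS}.
Interior H\"older estimates can alternatively be derived from a weak Harnack
inequality, which is proved by Moser iteration, logarithmic estimates and
the Bombieri--Giusti lemma \cite{ZW,KRZ}. For equations that are also
nonlocal in space see \cite{ACV}.

Our proof uses none of these results. Suppose that a sequence of solutions
fails to be equicontinuous at a point, and let $M$ be its upper limit there.
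Up to a change of sign, the solutions stay well below $M$ on a set $E$
filling a fixed fraction of a small cylinder. Let $h$ solve the equation
with the \emph{constant} matrix $A(M)$ and the source $\chi_E$ in that
cylinder, and compare $u$ with $M-\eps h$. Near the centre of the top of the
cylinder this barrier lies below $M$ by an amount of order $\eps$. Wherever
$u$ exceeds the barrier we have $A(u)-A(M)=O(\eps)$, so that the error
$\eps(A(u)-A(M))Dh$ in the flux is only of order $\eps^2$. For small $\eps$
the solutions therefore cannot approach $M$, a contradiction.

The comparison is made by a maximum estimate, Lemma \ref{max}. The same
lemma gives boundedness, continuity at $t=0$ and uniqueness. Existence then
follows from the Leray--Schauder theorem, so no local solution has to be
constructed or continued. The argument depends on the form $A=A(u)$ and does
not recover the results of \cite{ZH} for measurable coefficients.

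The individual tools are known. Lemma \ref{max} is proved by the truncation
method of De Giorgi and Stampacchia \cite{Sta}, which was applied to time
fractional equations in \cite{ZB}. Comparison functions generated by a set
of positive measure are familiar from the growth lemmas of Landis \cite{Lan}
and Krylov and Safonov \cite{KS}. The upper and lower limits in Section 4
are those of Barles and Perthame \cite{BP}. The passage from continuity to a
bound in $Z$ by interpolation follows \cite{ZG}; compare also \cite{AC}. Our
contribution is the comparison just described, with the matrix frozen at an
extreme value of the solution.

Section 2 states the standard results that we use and derives an energy
inequality. The maximum estimate and the barrier are in Section 3,
equicontinuity is proved in Section 4, and Section 5 completes the proof of
Theorem \ref{main}.

\section{Preliminaries}
The hypotheses of Theorem \ref{main} are in force throughout. We put
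$\Omega_T=(0,T)\times\Omega$ and $y_+=\max\{y,0\}$, write $|E|$ for the
Lebesgue measure of a set $E$, and sum over repeated indices $i,j$. The
condition on $p$ says that
\[
\gamma:=1-\frac1p\Big(N+\frac2\alpha\Big)>0 .
\]

Since $\alpha p>1$, the space ${}_0H^\alpha_p([0,T];L_p)$ of functions in
$H^\alpha_p([0,T];L_p)$ that vanish at $t=0$ consists of the functions
$v=g_\alpha\ast e$ with $e\in L_p([0,T];L_p)$, and then
$e=\partial_t^\alpha v$; see \cite{ZM}. The mixed derivative theorem
\cite{Sob} gives
$Z\hookrightarrow H_p^{\alpha(1-s)}([0,T];H_p^{2s}(\Omega))$ for
$s\in[0,1]$. As $\gamma>0$, we can choose $s$ with $\alpha(1-s)>\frac1p$ and
$2s>1+\frac Np$. By Sobolev embedding and the Arzel\`a--Ascoli theorem there
is thus a $\beta>0$ such that
\begin{equation}\label{emb}
Z\hookrightarrow X:=C^\beta([0,T];C^1(\overline\Omega))\quad\mbox{compactly}.
\end{equation}
We also use the Gagliardo--Nirenberg inequality \cite{Nir}
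\begin{equation}\label{GN}
|Dv|_{L_{2p}(\Omega)}^2\le C|v|_{L_\infty(\Omega)}|v|_{H^2_p(\Omega)},
\qquad v\in H^2_p(\Omega).
\end{equation}

From the linear theory we need only maximal regularity for continuous
coefficients, which is contained in \cite[Theorem 3.4]{ZQ}.

\begin{satz}\label{MR}
Let $b=(b_{ij})$ be a continuous field of symmetric positive definite
matrices on $\overline{\Omega_T}$. For all data satisfying (Q1), the problem
\[
\partial_t^\alpha(u-u_0)-b_{ij}D_iD_ju=f\ \mbox{ in }\Omega_T,\qquad
u=g\ \mbox{ on }(0,T)\times\Gamma,\qquad u|_{t=0}=u_0
\]
has a unique solution $u\in Z$, and
$|u|_Z\le C_b\big(|f|_{L_p(\Omega_T)}+|g|_{Y_D}+|u_0|_{Y_0}\big)$ with $C_b$
independent of the data.
\end{satz}

If $\tilde b$ is uniformly close to $b$, moving
$(\tilde b_{ij}-b_{ij})D_iD_ju$ to the right-hand side shows that the
constant $2C_b$ works for $\tilde b$. Hence \emph{one constant serves for
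any set of such coefficients that is compact in the supremum norm}. Applying
the estimate to differences, we see that $u\in Z$ depends continuously on
$(b,f)$. Theorem \ref{MR} and (\ref{emb}) also show that $g$ is continuous
and that $u_0\in C^1(\overline\Omega)$.

Next we recall the subordination formula for the scalar resolvent kernel,
cf.\ \cite[Section 4]{Pr}. There is a continuous function $\eta\ge0$ on
$(0,\infty)$ with Laplace transform $e^{-z^\alpha}$, see \cite{Pol}. Put
\begin{equation}\label{sub}
\eta_s(t)=s^{-1/\alpha}\eta(s^{-1/\alpha}t),\qquad
r_\lambda(t)=\int_0^\infty e^{-\lambda s}\eta_s(t)\,ds,\qquad\lambda\ge0 .
\end{equation}
The Laplace transform of $r_\lambda$ is $(z^\alpha+\lambda)^{-1}$. Therefore
$0\le r_\lambda\le r_0=g_\alpha$ and
$r_\lambda+\lambda r_\lambda\ast g_\alpha=g_\alpha$, so that for integrable
$e$
\begin{equation}\label{res}
y=g_\alpha\ast e\quad\Longrightarrow\quad y=r_\lambda\ast(e+\lambda y).
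\end{equation}
The transform also shows that $\int_0^\infty r_1=1$ and
$r_\lambda(t)=\lambda^{1/\alpha-1}r_1(\lambda^{1/\alpha}t)$ for $\lambda>0$.
Let $q$ be the exponent conjugate to $p/2$. Since $p/2>1/\alpha$, we have
$g_\alpha\in L_q(0,1)$. On $(1,\infty)$ the function $r_1$ is bounded and
integrable. Hence $r_1\in L_q(\iR_+)$, and by scaling
\begin{equation}\label{rq}
|r_\lambda|_{L_q(\iR_+)}=C\lambda^{-1+\frac2{\alpha p}},\qquad\lambda>0 .
\end{equation}

The following lemma is an integrated form of the usual convexity inequality
for $\partial_t^\alpha$, cf.\ \cite{ZB,ZS}.

\begin{lemma}\label{energy}
Let $U\subset\iR^N$ be open and $w=w_0+g_\alpha\ast e$, where
$w_0\in L_2(U)$, $w_0\le0$, and $e\in L_p([0,\tau];L_2(U))$. Then
$y(t)=|w_+(t)|^2_{L_2(U)}$ satisfies, for every $\lambda>0$,
\[
y\le r_\lambda\ast\Big(2\int_Uw_+e\,dx+\lambda y\Big)\quad\mbox{on }[0,\tau].
\]
\end{lemma}
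{\em Proof.} Since $\alpha p>1$, convolution with $g_\alpha$ or $r_\lambda$
is bounded from $L_p(0,\tau)$ to $C([0,\tau])$. So both sides depend
continuously on $e$, and we may assume $e\in C_0^\infty((0,\tau);L_2(U))$.
Then $w$ and $y$ are $C^1$ in time and $y(0)=0$. Integration by parts gives
\[
\partial_t^\alpha\big(w-w(0)\big)(t)=g_{1-\alpha}(t)\big(w(t)-w(0)\big)
+\int_0^t|\dot g_{1-\alpha}(t-s)|\big(w(t)-w(s)\big)\,ds,
\]
and the same formula holds for $y$. By convexity,
$y(t)-y(s)\le2\int_Uw_+(t)(w(t)-w(s))\,dx$. Hence
$\partial_t^\alpha y\le2\int_Uw_+e\,dx$, and the claim follows from
(\ref{res}) and $r_\lambda\ge0$. \hfill$\square$

\section{A maximum estimate and a barrier}
Two features of the next estimate matter later. It involves the equation
only where $w>0$, and it displays the dependence on the size of the domain.

\begin{lemma}\label{max}
Let $0<\tau\le T$ and let $U\subset\Omega$ be open. Let $w$ and $Dw$ be
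continuous on $[0,\tau]\times\overline U$, with
$w-w(0)\in{}_0H^\alpha_p([0,\tau];L_p(U))$ and with $w\le0$ for $t=0$ and
for $x\in\partial U$. Let $V\in L_p([0,\tau];H^1_p(U;\iR^N))$, and suppose
that a.e.\ on $S=\{w>0\}$
\[
\partial_t^\alpha\big(w-w(0)\big)-\dv V=F,\qquad V=bDw+G,
\]
where $F,G\in L_p(S)$ and the matrix field $b$ satisfies
$b\xi\cdot\xi\ge\nu|\xi|^2$ for all $\xi\in\iR^N$. Then
\[
w\le C|U|^{\gamma/N}\big(|F|_{L_p(S)}+|G|_{L_p(S)}\big),\qquad
C=C(\alpha,p,N,\nu,|\Omega|).
\]
\end{lemma}
{\em Proof.} Put $e=\partial_t^\alpha(w-w(0))$, $\Psi=(|F|+|G|)\chi_S$,
$J=|\Psi|_{L_p(S)}$, and
\[
\mu(k)=\sup_{0\le t\le\tau}|\{x\in U:w(t,x)>k\}|,\qquad k\ge0 .
\]
Fix $k$ with $\mu=\mu(k)>0$. Let $v=(w-k)_+$ and $y=|v|_2^2$, where
$|\cdot|_s$ is the norm of $L_s(U)$ at a fixed time. As $v$ vanishes on
$\partial U$, the inequalities of Sobolev and H\"older give
\begin{equation}\label{FK}
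|v|_2\le C|Dv|_{\frac{2N}{N+2}}\le C\mu^{1/N}|Dv|_2 .
\end{equation}
Multiply the equation by $v$ and integrate over $U$. Using (\ref{FK}) and
$\mu\le|\Omega|$ we obtain, for a.a.\ $t$,
\[
\int_Uve\,dx\le-\nu|Dv|_2^2+\mu^{\frac12-\frac1p}|\Psi|_p\big(|v|_2+|Dv|_2\big)
\le-\frac\nu2|Dv|_2^2+C\mu^{1-\frac2p}|\Psi|_p^2 .
\]
By (\ref{FK}) again,
$2\int_Uve\,dx+\lambda y\le C\mu^{1-2/p}|\Psi|_p^2$ for
$\lambda=c\mu^{-2/N}$ with a suitable $c=c(N,\nu)>0$. Lemma \ref{energy},
applied to $w-k$, and (\ref{rq}) now yield
\[
\sup_{[0,\tau]}y\le C\mu^{1-\frac2p}\lambda^{-1+\frac2{\alpha p}}J^2
=C_1J^2\mu^{1+\frac{2\gamma}N}.
\]
Consequently
\[
(l-k)^2\mu(l)\le C_1J^2\mu(k)^{1+\frac{2\gamma}N},\qquad l>k\ge0,
\]
which is trivially true also if $\mu(k)=0$. Take any $d>0$ with
$d^2\ge2^{2+N/\gamma}C_1J^2|U|^{2\gamma/N}$. Induction gives
$\mu\big((1-2^{-n})d\big)\le2^{-nN/\gamma}|U|$ for all $n\ge0$. Thus
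$\mu(d)=0$, that is, $w\le d$. \hfill$\square$

\medskip
We turn to the barrier. Let $B_\rho$ be the open ball of radius $\rho$ about
the origin, and put
\[
Q=(0,1]\times B_1,\qquad Q^-=(0,1-2\theta]\times B_{1-\theta},\qquad
Q^+=[1-\theta,1]\times B_{1/2}.
\]
Here $\theta=\theta(N)>0$ is fixed so small that $|Q\setminus Q^-|\le|Q|/6$.

\begin{lemma}\label{barrier}
For each symmetric positive definite matrix $A_0$ there are $c_0,C_0>0$ with
the following property. If $E\subset Q$ is measurable and $|E|\ge|Q|/3$,
then the strong solution of
\[
\partial_t^\alpha h-\dv(A_0Dh)=\chi_E\ \mbox{ in }Q,\qquad
h=0\ \mbox{ for $t=0$ and for $x\in\partial B_1$,}
\]
satisfies $|h|+|Dh|\le C_0$ in $Q$ and $h\ge c_0$ in $Q^+$.
\end{lemma}
{\em Proof.} Theorem \ref{MR} and (\ref{emb}), applied on $Q$, give the
existence of $h$, the continuity of $h$ and $Dh$, and the upper bound.

Let $\kappa(s,x,y)$ be the Dirichlet heat kernel of $\dv(A_0D\,\cdot)$ in
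$B_1$. It is continuous and strictly positive on
$(0,\infty)\times B_1\times B_1$, see \cite{Dav}. If $\phi$ is a Dirichlet
eigenfunction of $-\dv(A_0D\,\cdot)$ with eigenvalue $\lambda$, then
$\int h\phi\,dx=r_\lambda\ast\int\chi_E\phi\,dx$ by (\ref{res}). Since the
eigenfunctions are complete in $L_2(B_1)$, (\ref{sub}) shows that a.e.\ in
$Q$
\[
h(t,x)=\int_0^t\!\int_{B_1}\mathcal K(t-\tau,x,y)\chi_E(\tau,y)\,dy\,d\tau,
\qquad
\mathcal K(t,x,y)=\int_0^\infty\eta_s(t)\kappa(s,x,y)\,ds .
\]
For each $t>0$ the function $s\mapsto\eta_s(t)$ is continuous, nonnegative
and not identically zero, so $\mathcal K>0$. By Fatou's lemma $\mathcal K$
is lower semicontinuous. Hence $\mathcal K\ge c>0$ on the compact set
$[\theta,1]\times\overline{B_{1/2}}\times\overline{B_{1-\theta}}$. It
follows that $h\ge c|E\cap Q^-|\ge c|Q|/6$ in $Q^+$. \hfill$\square$

\section{Equicontinuity up to the parabolic boundary}
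Let $\mathcal S$ be the set of all $u\in Z$ which, for some
$\sigma\in[0,1]$, solve
\begin{equation}\label{Ps}
\partial_t^\alpha(u-u_0)-\dv\big(A(\sigma u)Du\big)=f\ \mbox{ in }\Omega_T,
\qquad u=g\ \mbox{ on }(0,T)\times\Gamma,\qquad u|_{t=0}=u_0 .
\end{equation}
By (\ref{emb}) and (Q2), the flux $A(\sigma u)Du$ of such a function lies in
$L_p([0,T];H^1_p(\Omega;\iR^N))$.

\begin{satz}\label{equi}
The set $\mathcal S$ is uniformly bounded and equicontinuous on
$[0,T]\times\overline\Omega$.
\end{satz}
{\em Proof.} {\bf 1. Boundedness and the initial time.} Apply Lemma
\ref{max} on $\Omega_T$ to $w=\pm u-\max\{|g|_\infty,|u_0|_\infty\}$, with
$b=A(\sigma u)$, $F=\pm f$ and $G=0$. The lemma requires no upper bound for
$b$, so we obtain a constant $K$ with $|u|\le K$ for all $u\in\mathcal S$.
Let $L$ be a bound for $|A|$ and $|A'|$ on $[-K,K]$.

Next put $\omega(\tau)=\max_{[0,\tau]\times\Gamma}|g-u_0|$. Apply the lemma
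on $\Omega_\tau$ to $w=\pm(u-u_0)-\omega(\tau)$, with the same $b$ and $F$
and with $G=\pm A(\sigma u)Du_0$. This gives
\[
|u-u_0|\le\omega(\tau)+C\big(|f|_{L_p(\Omega_\tau)}+L|Du_0|_{L_p(\Omega_\tau)}\big)
\quad\mbox{on }[0,\tau]\times\overline\Omega .
\]
The right-hand side is independent of $u$ and tends to $0$ with $\tau$. So
$\mathcal S$ is equicontinuous at every point of $\{0\}\times\overline\Omega$.

{\bf 2. A set on which the solutions stay below their upper limit.} Suppose
that equicontinuity fails at $P=(t_0,x_0)$. Then $t_0>0$, and there are
$u_n\in\mathcal S$, with parameters $\sigma_n\to\sigma$, and points
$P_n\to P$ such that $\inf_n|u_n(P_n)-u_n(P)|>0$. For this sequence, and for
each of its subsequences, the numbers
\[
M=\limsup_{n\to\infty,\ (t,x)\to P}u_n(t,x),\qquad
m=\liminf_{n\to\infty,\ (t,x)\to P}u_n(t,x)
\]
satisfy $m<M$. Pass to a subsequence such that $u_n(P_n^+)\to M$ for some
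points $P_n^+\to P$. Further subsequences then have the same $M$, so we can
also arrange that $u_n(P_n^-)\to m$ for some points $P_n^-\to P$.

Let $t_n$ be the larger of the time coordinates of $P_n^+$ and $P_n^-$, and
put
\[
\Theta_n(t,x)=\big(t_n+\rho_n^{2/\alpha}(t-1),\,x_0+\rho_nx\big),\qquad
Q_n=\Theta_n(Q),
\]
where $\rho_n>0$ tends to $0$ so slowly that $P_n^\pm\in\Theta_n(Q^+)$. From
now on $n$ is always taken large; in particular $t_n>\rho_n^{2/\alpha}$. Fix
$\ell\in(m,M)$, with $\ell\ne g(P)$ if $x_0\in\Gamma$, and let
\[
E_n=Q_n\setminus\{(t,x)\in[0,T]\times\overline\Omega:u_n(t,x)>\ell\}.
\]
We may assume that
\begin{equation}\label{En}
|E_n|\ge|Q_n|/3\qquad\mbox{and}\qquad Q_n\cap([0,T]\times\Gamma)\subset E_n .
\end{equation}
To see this, note that we are free to change the signs of $u_n,f,g,u_0$ and
to replace $A(y)$ by $A(-y)$, which turns $(m,\ell,M)$ into $(-M,-\ell,-m)$.
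If $x_0\in\Omega$, then $Q_n\subset(0,T]\times\Omega$, and one of the sets
$\{u_n\le\ell\}$, $\{u_n\ge\ell\}$ fills at least half of $Q_n$. After
passing to a subsequence and possibly changing signs, it is the first one.
If $x_0\in\Gamma$, choose the sign so that $g(P)<\ell$. The inclusion in
(\ref{En}) then follows from the continuity of $g$. Moreover $E_n$ contains
the part of $Q_n$ where $x\notin\overline\Omega$, whose relative measure
tends to $1/2$ because $\Gamma$ is $C^2$. This proves (\ref{En}).

{\bf 3. The comparison function.} Apply Lemma \ref{barrier} with
$A_0=A(\sigma M)$ and $E=\Theta_n^{-1}(E_n)$. Let $h_n=h\circ\Theta_n^{-1}$,
extended by zero to $0\le t\le t_n-\rho_n^{2/\alpha}$. Scaling and shifting
the identity $h=g_\alpha\ast\partial_t^\alpha h$ shows that
$h_n\in{}_0H^\alpha_p([0,t_n];L_p(x_0+B_{\rho_n}))$ and that, in
$(0,t_n)\times(x_0+B_{\rho_n})$,
\begin{equation}\label{hn}
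\partial_t^\alpha h_n-\dv(A_0Dh_n)=\rho_n^{-2}\chi_{E_n},\qquad
|h_n|+\rho_n|Dh_n|\le C_0 .
\end{equation}
Furthermore $h_n(P_n^+)\ge c_0$. The constants $c_0,C_0$ do not depend on $n$.

Let $U_n=\Omega\cap(x_0+B_{\rho_n})$, and fix $\eps\in(0,1)$ with
$C_0\eps<M-\ell$. By the definition of $M$ there is a $\delta\in(0,t_0)$
such that $u_n\le M+\eps^2$ on $[t_n-\delta,t_n]\times\overline{U_n}$ for
all large $n$. With $\Lambda=2K/\delta$ we define
\[
w_n=u_n-M-\eps^2-\Lambda(t_n-t)+\eps h_n\quad\mbox{on }[0,t_n]\times\overline{U_n}.
\]
The term with $\Lambda$ takes care of the distant past: for $t\le t_n-\delta$
we have $u_n-M\le2K\le\Lambda(t_n-t)$. Hence $w_n\le\eps h_n$ everywhere. So
$S_n=\{w_n>0\}$ is contained in $\{h_n>0\}\subset Q_n$, and for large $n$
\begin{equation}\label{near}
\ell<M-C_0\eps<u_n\le M+\eps^2\quad\mbox{on }S_n .
\end{equation}
In particular $S_n\subset Q_n\setminus E_n$. In view of (\ref{En}), this
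implies that $w_n\le0$ for $t=0$ and for $x\in\partial U_n$.

{\bf 4. The contradiction.} Put $b=A(\sigma_nu_n)$ and
$V=bDu_n+\eps A_0Dh_n$. Since $\chi_{E_n}$ vanishes on $S_n$ and
$\partial_t^\alpha t=g_{2-\alpha}$, equations (\ref{Ps}) and (\ref{hn})
give, a.e.\ on $S_n$,
\[
\partial_t^\alpha\big(w_n-w_n(0)\big)-\dv V=f+\Lambda g_{2-\alpha},\qquad
V=bDw_n+G,\qquad G=\eps(A_0-b)Dh_n .
\]
In the rest of the proof $C$ is independent of $n$ and $\eps$. By
(\ref{near}) we have, on $S_n$ and for large $n$,
\[
|A_0-b|\le L\big(|u_n-M|+K|\sigma_n-\sigma|\big)\le C\eps .
\]
Therefore
$|G|_{L_p(S_n)}\le C\eps^2\rho_n^{-1}|Q_n|^{1/p}\le C\eps^2\rho_n^{-\gamma}$.
As $|U_n|^{\gamma/N}\le C\rho_n^\gamma$, Lemma \ref{max} yields
\[
w_n\le C\rho_n^\gamma\,|f+\Lambda g_{2-\alpha}|_{L_p(\Omega_T)}+C\eps^2 .
\]
On the other hand,
\[
w_n(P_n^+)\ge u_n(P_n^+)-M-\eps^2-\Lambda\rho_n^{2/\alpha}+c_0\eps .
\]
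Letting $n\to\infty$ with $\eps$ and $\Lambda$ fixed, we find
$c_0\eps\le(C+1)\eps^2$. This is false for small $\eps$. \hfill$\square$

\section{Proof of the global solvability theorem}
We first bound $\mathcal S$ in $Z$ and then prove existence and uniqueness.

{\bf 1. The a priori bound.} By Theorem \ref{equi} and the
Arzel\`a--Ascoli theorem, $\mathcal S$ is relatively compact in
$C(\overline{\Omega_T})$. Hence the coefficients $A(\sigma u)$, with
$u\in\mathcal S$ and $\sigma\in[0,1]$, lie in a compact set of continuous
positive definite matrix fields. Write the equation in (\ref{Ps}) as
\[
\partial_t^\alpha(u-u_0)-a_{ij}(\sigma u)D_iD_ju
=f+\sigma a_{ij}'(\sigma u)D_iu\,D_ju .
\]
Theorem \ref{MR} and the remark following it give
\begin{equation}\label{Zest}
|u|_Z\le C\big(1+|Du|^2_{L_{2p}(\Omega_T)}\big),\qquad u\in\mathcal S .
\end{equation}
Given $\delta>0$, choose finitely many polynomials in $(t,x)$ such that each
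$u\in\mathcal S$ satisfies $|u-\varphi|_\infty\le\delta$ for one of them,
say $\varphi$. Apply (\ref{GN}) to $u-\varphi$, take $p$-th powers and
integrate in time. It follows that
\[
|Du|^2_{L_{2p}(\Omega_T)}
\le C\delta\,|u-\varphi|_{L_p([0,T];H^2_p(\Omega))}+2|D\varphi|^2_{L_{2p}(\Omega_T)}
\le C\delta\,|u|_Z+C_\delta ,
\]
where neither constant depends on $u$, and $C$ does not depend on $\delta$.
For small $\delta$ the first term is absorbed in (\ref{Zest}). Thus
$\mathcal S$ is bounded in $Z$, and hence in $X$.

{\bf 2. Existence.} We use the Leray--Schauder theorem in the following
form, which is \cite[Theorem 11.6]{GT} up to a translation. Let
$\Phi:X\times[0,1]\to X$ be continuous and map bounded sets to relatively
compact sets. If $\Phi(\cdot,0)$ is constant and the fixed points of all the
maps $\Phi(\cdot,\sigma)$ form a bounded set, then $\Phi(\cdot,1)$ has a
fixed point.

For $v\in X$ and $\sigma\in[0,1]$ let $u=\Phi(v,\sigma)\in Z$ be the
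solution of
\[
\partial_t^\alpha(u-u_0)-a_{ij}(\sigma v)D_iD_ju
=f+\sigma a_{ij}'(\sigma v)D_iv\,D_jv
\]
with boundary values $g$ and initial value $u_0$. The coefficients, in the
supremum norm, and the right-hand side, in $L_p(\Omega_T)$, depend
continuously on $(v,\sigma)$. So $\Phi$ is continuous. A bounded subset of
$X$ is relatively compact in $C(\overline{\Omega_T})$, so the constant in
Theorem \ref{MR} is uniform for $v$ in such a set and $\sigma\in[0,1]$.
Hence $\Phi$ maps bounded sets to bounded subsets of $Z$, which are
relatively compact in $X$ by (\ref{emb}). The map $\Phi(\cdot,0)$ is
constant, and the fixed points of the maps $\Phi(\cdot,\sigma)$ form the
bounded set $\mathcal S$. Therefore $\Phi(\cdot,1)$ has a fixed point. It
lies in $Z$ and solves (\ref{P}).

{\bf 3. Uniqueness.} Let $u_1,u_2\in Z$ solve (\ref{P}). Lemma \ref{max}
applies on $\Omega_\tau$ to $w=\pm(u_1-u_2)$, with
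\[
b=A(u_1),\qquad F=0,\qquad G=\pm\big(A(u_1)-A(u_2)\big)Du_2 .
\]
Since $u_1$, $u_2$ and $Du_2$ are bounded, $|G|\le C|u_1-u_2|$. Hence the
continuous function $\psi(t)=|u_1(t)-u_2(t)|^p_{L_\infty(\Omega)}$ satisfies
\[
\psi(\tau)\le C\int_0^\tau\psi(t)\,dt,\qquad0<\tau\le T,
\]
with $C$ independent of $\tau$. Gronwall's lemma gives $\psi=0$. This
completes the proof of Theorem \ref{main}. \hfill$\square$

\end{document}
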